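\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\blk}[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}

\title{A Short Proof of Representation Stability for Disks in a Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wawrykow proved that the rational homology of the ordered configuration spaces of unit-diameter disks in a strip of width $w$ is a finitely presented twisted algebra, and that it is representation stable to first and higher order.
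We give a short proof of these theorems that uses no basis for homology.
The Poincar\'e--Birkhoff--Witt theorem splits the cellular chain complex according to sets of wheels, and one exact sequence, which removes a lightest wheel, yields the presentation.
We also correct a generation bound at $w=2$, and extend higher order stability from orders at most $(w+1)/3$ to orders at most $w/2$.
\end{abstract}

\section{Introduction}

For a finite set $A$ and a positive integer $w$, let $\conf(A,w)$ be the space of placements of disjoint open disks of diameter $1$, labeled by $A$, in the strip $\mathbb{R}\times[0,w]$.
When $A=\{1,\dots,n\}$ we write $\conf(n,w)$.
All homology in this paper has rational coefficients.

For points in a noncompact manifold, adding a point near infinity gives first-order representation stability, as shown by Church--Ellenberg--Farb \cite{CEF}, and adding an orbiting pair gives the second-order stability of Miller--Wilson \cite{MW}.
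In a strip a homology class can obstruct the passage of a new disk, and Alpert--Kahle--MacPherson \cite{AKM} showed that the Betti numbers can grow exponentially.
For $w=2$, Alpert \cite{Alp} recovered stability by allowing one insertion map for each gap between obstructions, which leads to $\FI_c$-modules.
For every $w$, Alpert--Manin \cite{AM} found a basis for integral homology built from classes called wheels and filters, and showed that placing configurations side by side makes homology a finitely generated twisted algebra.
Wawrykow \cite{Waw} then introduced averaged-filters and obtained the three theorems that we reprove.

\begin{thm}\label{T1}
For every $w$, the twisted algebra $H_*(\conf(\bullet,w);\Q)$ is finitely presented, with generators on at most $3w/2$ disks and relations on at most $2w$ disks.
\end{thm}

The presentation is given in Theorem \ref{presentation}. It makes the insertion of a disk well defined.

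\begin{thm}\label{T2}
Let $w\ge2$, $k\ge0$, and $b=\lfloor k/(w-1)\rfloor$.
Then $H_k(\conf(\bullet,w);\Q)$ is a finitely generated $\FI_{b+1}$-module.
It is generated in degree at most $2k$ if $w\ge3$, and at most $3k$ if $w=2$.
\end{thm}

Stability of order $d$ concerns the insertion of wheels on $d$ disks.
For $d\le w$, let $\cL_d(c)$ be the free graded-commutative twisted algebra on $c\le\infty$ copies of $H_{d-1}(\conf(d,w))$.
It is a symmetric algebra for odd $d$ and an exterior algebra for even $d$.
Its modules are the $\mathrm{FIW}(d)_c$-modules of \cite{Waw}, and for $d=1$ they are the $\FI_c$-modules.
Let $H_0^{\cL}(M)=M/\cL_{>0}M$ denote the indecomposables of an $\cL$-module.
Using the module structures constructed in Section \ref{stability}, set
\[
\cW^d_i(n):=\text{the part of }\;
H_0^{\cL_{d-1}(\infty)}\cdots H_0^{\cL_1(\infty)}\,H_*(\conf(\bullet,w))
\;\text{ on $n$ disks in degree }\tfrac{(d-1)n+i}{d}.
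\]

\begin{thm}\label{T3}
Let $1\le d\le\lfloor (w+1)/3\rfloor$, $i\ge0$, and $b=\lfloor di/(w-d)\rfloor$.
Then $\cW^d_i(\bullet)$ is a finitely generated $\cL_d(b+1)$-module.
It is generated in degree at most $(d+1)i$ if $w\ge2d+1$, and at most $3i$ in the only other case, $(w,d)=(2,1)$.
\end{thm}

For $(w,d)=(2,1)$, the arXiv version of \cite[Theorem 1.3]{Waw} states the bound $2i+1$, whereas Theorem 1.2 of that paper gives $3i$ for the same module.
The bound $2i+1$ is false for $i\ge2$: Proposition \ref{sharp} shows that no module structure improves on $3i$.
In the other direction, Theorem \ref{extension} extends Theorem \ref{T3} to all $d\le w/2$.

To our knowledge, the only earlier proof of these theorems is the one in \cite{Waw}.
It starts from the Alpert--Manin basis, which is obtained by discrete Morse theory and a decomposition of the cell complex into layers.
It then passes through several changes of basis, and finally rewrites an arbitrary product in the last of these bases.
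We use none of these steps.
Besides the cellular model of \cite{AKM}, our only input is the Poincar\'e--Birkhoff--Witt theorem, which splits the chain complex into summands indexed by sets of wheels.
In each summand we single out a wheel of least weight.
An exact sequence expresses the homology in terms of smaller sets of wheels, and the relations show that the presented algebra is spanned by the same expression.
Induction finishes the proof.

Several ingredients come from earlier work.
The generators, the relations, and insertion between barriers are those of \cite{Alp,AM,Waw}.
Our splitting is a rational counterpart of the Alpert--Manin decomposition into weighted permutohedra.
Descriptions of such cell complexes as cobar constructions appear in Dobrinskaya \cite{Dob} and, in dual form, in Ellenberg--Tran--Westerland \cite{ETW}.
The closest precedent for our key step, Lemma \ref{key}, is Baryshnikov's method of spanning the homology of no-$k$-equal spaces by pulling one point to the right, as presented by Dobrinskaya--Turchin \cite[Section 4]{DT}.
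They prove the analogous presentation for unweighted points, using a dual basis for independence.
What we add is that the method survives the introduction of weights if one pulls a lightest object, and that its cellular form gives independence along with spanning.
Higher Jacobi relations like ours also occur in the loop homology of polyhedral products \cite{BP,SV}.

\subsection*{Outline}
Section \ref{cells} recalls the cellular model.
In Section \ref{homology} we split it, find the relations, and prove the key lemma.
In Section \ref{stability} we deduce the presentation and the stability theorems, and then discuss their range.

\section{The Cellular Model for $\conf(n,w)$}\label{cells}

\begin{defn}
A \emph{symbol} on $A$ is an ordering of $A$ cut by bars into nonempty \emph{blocks}, such as $2\,4|3\,5\,1$.
A block of length $s$ has degree $s-1$, and degrees add under concatenation $a|b$.
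Let $D(A)$ be the vector space with basis the symbols on $A$, and let $C(A)$ be the span of those whose blocks have length at most $w$.
The boundary of a block $g$ is
\[
\partial g=\sum(-1)^{\operatorname{length}(g')}\operatorname{sign}(g\to g'g'')\;g'|g'',
\]
summed over all ways of dividing $g$ into complementary nonempty subsequences $g'$ and $g''$.
We extend $\partial$ by the rule $\partial(a|b)=\partial a|b+(-1)^{\deg a}a|\partial b$.
\end{defn}

\begin{prop}[{\cite[Theorem 3.1]{AKM}, \cite[Section 2]{AM}}]\label{model}
We have $\partial^2=0$, and $C(A)$ is the cellular chain complex of a complex $\cell(A,w)$ homotopy equivalent to $\conf(A,w)$.
The resulting isomorphism $H_*(C(A))\cong H_*(\conf(A,w))$ respects relabeling, and takes concatenation to the product that places configurations side by side.
\end{prop}

We write $H(A)$ for this homology, and $[a,b]=a|b-(-1)^{\deg a\deg b}\,b|a$.

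Let $T$ be the tensor algebra on the labels, each placed in degree $1$.
To distinguish this grading from homological degree we call it \emph{weight}; Koszul signs in $T$ are computed with weights.
Give $T$ the multiplicative coproduct $\Delta$ for which the labels are primitive, and let $T(A)\subset T$ be the span of the orderings of $A$.
For $A\ne\emptyset$, an element $t\in T(A)$ is a combination of single blocks, which we denote by $\blk t\in D(A)$.
The coproduct of an ordering is the signed sum of its divisions into two subsequences, so
\begin{equation}\label{cobar}
\partial\blk t=\sum(-1)^{\wt t'}\blk{t'}|\blk{t''},
\qquad\text{where}\quad \Delta t=t\otimes1+1\otimes t+\sum t'\otimes t''.
\end{equation}

\section{Rational Homology}\label{homology}

\subsection{Wheels and Averaged-Filters}

\begin{defn}
For $A\ne\emptyset$, let $L(A)\subset T(A)$ be the span of the iterated graded commutators in $T$ that use each label of $A$ once.
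We call an element $x\in L(A)$ a \emph{wheel}, and put $W(x)=\blk x$.
For a nonempty list $X=(x_1,\dots,x_r)$ of wheels on disjoint sets of labels, put
\[
\wt X=\sum_j\wt x_j,\qquad
\blk X=\Big\langle\frac1{r!}\sum_{\sigma\in S_r}\pm\,x_{\sigma(1)}\cdots x_{\sigma(r)}\Big\rangle,\qquad
F(X)=\partial\blk X,
\]
where $\pm$ is the Koszul sign. We say that $X$ \emph{fits} if $\wt X\le w$.
\end{defn}

Reordering $X$ changes $\blk X$ only by the Koszul sign, so we often treat lists as sets.
Commutators of primitive elements are primitive.
Hence $W(x)$ is a cycle of degree $\wt x-1$, and the coproduct of $x_1\cdots x_r$ is the signed sum of its divisions into two subproducts.
Averaging over the orders of the factors and applying \eqref{cobar}, we get
\begin{equation}\label{boundary}
F(X)=\partial\blk X=\sum_{X=Y\sqcup Z}(-1)^{\wt Y}\varepsilon(Y,Z)\,\blk Y|\blk Z .
\end{equation}
Here $Y$ and $Z$ are nonempty sublists, and $\varepsilon(Y,Z)$ is the Koszul sign of the reordering $X\to YZ$.

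If all proper subsets of $X$ fit, then \eqref{boundary} shows that $F(X)$ is a cycle in $C$, of degree $\wt X-2$.
If $X$ itself fits, this cycle is a boundary in $C$.

\begin{defn}
An \emph{averaged-filter} is a cycle $F(X)$ such that $X$ consists of at least three wheels, $X$ does not fit, and all proper subsets of $X$ fit.
\end{defn}

Choose a basis of each $L(A)$, and call its elements \emph{basic} wheels.
The algebra $T$ is the enveloping algebra of the free graded Lie algebra on the labels.
The Poincar\'e--Birkhoff--Witt theorem \cite[Appendix B, Theorem 2.3]{Qui} says that, over $\Q$, symmetrization is an isomorphism from the graded symmetric algebra on a graded Lie algebra to its enveloping algebra.
Restrict this to the terms that use each label of $A$ once.
We find that the chains $\blk X$, where $X$ runs over the sets of basic wheels whose label sets partition $A$, form a basis for the span of the single blocks on $A$.
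Applying this to every block gives
\begin{equation}\label{split}
C(A)=\bigoplus_X C_X .
\end{equation}
Here $X$ runs over the same sets, with every wheel of weight at most $w$, and $C_X$ has as a basis the \emph{cells}
\[
\blk{X_1}|\cdots|\blk{X_l},\qquad X=X_1\sqcup\dots\sqcup X_l,\quad\text{each $X_j$ nonempty and fitting.}
\]
By \eqref{boundary}, each $C_X$ is a subcomplex. Write $H_X$ for its homology; in particular $H_\emptyset=\Q$.

\subsection{Two Relations}

\begin{lem}\label{relations}
The following relations hold in $H$.
\begin{enumerate}
\item[\textup{(R1)}] If $\wt x+\wt y\le w$, then $[W(x),W(y)]=0$.
\item[\textup{(R2)}] If $U$ consists of at least four wheels, and every subset omitting two of them fits, then
\[
\sum_{u\in U}\varepsilon(u,U-u)\,\big[W(u),F(U-u)\big]=0 .
\]
The terms for which $U-u$ fits are omitted; in the others, $F(U-u)$ is an averaged-filter.
\end{enumerate}
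\end{lem}

\begin{proof}
Since $\varepsilon(Z,Y)=(-1)^{\wt Y\wt Z}\varepsilon(Y,Z)$, the terms of \eqref{boundary} indexed by $(Y,Z)$ and $(Z,Y)$ add up to $(-1)^{\wt Y}\varepsilon(Y,Z)[\blk Y,\blk Z]$.
In particular $F(x,y)=(-1)^{\wt x}[W(x),W(y)]$, which gives (R1).
Likewise
\[
\partial\blk U=\sum_{u\in U}(-1)^{\wt u}\varepsilon(u,U-u)\,[W(u),\blk{U-u}]+c,
\]
where in each term of $c$ both blocks omit at least two wheels of $U$. Thus $c$ lies in $C$.
Applying $\partial$ shows that the full sum in (R2) equals $\partial c$, and the omitted terms are boundaries in $C$.
\end{proof}

\subsection{Removing a Lightest Wheel}

Let $X\neq\emptyset$ be as in \eqref{split}. Choose $x\in X$ of least weight, and put $Y=X-x$.
Call a subset $S\subseteq Y$ \emph{tight} if $S$ fits and $S\cup x$ does not.
Replacing a member of $S$ by $x$ cannot increase the weight. Therefore
\begin{equation}\label{tight}
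\text{if $S$ is tight, then every proper subset of $S\cup x$ fits.}
\end{equation}

\begin{lem}\label{key}
The map
\[
\Phi_H\colon\; H_Y\;\oplus\bigoplus_{\substack{Y=Y'\sqcup S\sqcup Y''\\ S\ \mathrm{tight}}}H_{Y'}\otimes H_{Y''}\longrightarrow H_X,
\qquad a\mapsto a|W(x),\quad a'\otimes a''\mapsto a'|F(S\cup x)|a'',
\]
is an isomorphism of vector spaces. Here $Y'$ and $Y''$ may be empty.
\end{lem}

\begin{proof}
We enlarge $C_X$ by letting $x$ take up no room.
That is, let $N\subset D$ be the subcomplex with basis the cells $\blk{X_1}|\cdots|\blk{X_l}$, for $X=X_1\sqcup\dots\sqcup X_l$, such that each $X_j-x$ fits.
Then
\[
C_Y|W(x)\;\subseteq\; C_X\;\subseteq\; N .
\]

First, we show that $N/\big(C_Y|W(x)\big)$ is acyclic.
Erasing $x$ from a cell of $N$ leaves a cell $e$ of $C_Y$.
Filter $N$ by the number $l$ of blocks of $e$; each term of a boundary either raises $l$ or leaves $e$ unchanged.
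The cells over a given $e$ are $v_0,\dots,v_l$, in which $x$ stands alone after the first $0,\dots,l$ blocks, and $u_1,\dots,u_l$, in which $x$ joins one of the blocks.
In the associated graded complex, $\partial u_j=\pm v_{j-1}\pm v_j$ and $\partial v_j=0$.
Dividing by $C_Y|W(x)$ deletes $v_l$, and what remains is acyclic. The filtration is finite, so the claim follows.

Consequently the composite $H_Y\to H_X\to H_*(N)$, whose first map is $a\mapsto a|W(x)$, is an isomorphism.
The long exact sequence of the pair $(N,C_X)$ therefore breaks into short exact sequences
\[
0\longrightarrow H_{*+1}(N/C_X)\xrightarrow{\ \delta\ }H_X\longrightarrow H_*(N)\longrightarrow0,
\]
and $H_Y$ maps isomorphically onto a complement of the image of $\delta$.

Finally, $N/C_X$ has as a basis the cells in which the block containing $x$ is $\blk{S\cup x}$ with $S$ tight.
By \eqref{tight}, dividing this block produces a cell of $C_X$.
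Hence, as a complex,
\[
N/C_X=\bigoplus_{\substack{Y=Y'\sqcup S\sqcup Y''\\ S\ \mathrm{tight}}}C_{Y'}\otimes\Q\blk{S\cup x}\otimes C_{Y''},
\]
with zero differential on the middle factor.
By the K\"unneth theorem its homology is $\bigoplus H_{Y'}\otimes H_{Y''}$.
For cycles $a'$ and $a''$, the map $\delta$ sends $a'|\blk{S\cup x}|a''$ to $(-1)^{\deg a'}a'|F(S\cup x)|a''$.
\end{proof}

\begin{exam}
Let $w=2$, and let $X$ consist of wheels of weight $1$. The tight sets are the pairs.
For three wheels, the lemma gives $H_X$ one class in degree $0$ and one in degree $1$.
For four wheels there are three tight sets, each leaving one wheel to go on the left or the right, so $H_X$ has dimension $1+3\cdot2=7$ in degree $1$.
These seven classes are spanned by the eight products of a wheel and an averaged-filter, which satisfy one relation (R2).
\end{exam}

\section{Presentation and Representation Stability}\label{stability}

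\subsection{The Twisted Algebra}

A \emph{twisted algebra} assigns a graded vector space $M(A)$ to each finite set $A$, functorially in bijections, with natural, associative, unital products $M(A)\otimes M(A')\to M(A\sqcup A')$.
Modules are defined in the same way.

Let $B$ be the twisted algebra with the following presentation.
The generators are formal wheels $W(x)$ with $\wt x\le w$ and formal averaged-filters $F(X)$.
They are linear in each wheel, and reordering $X$ multiplies $F(X)$ by the Koszul sign.
The relations are (R1) and (R2).
We call a product of generators a \emph{word}.
Lemma \ref{relations} gives a map of twisted algebras $\varphi\colon B\to H$.

\begin{thm}\label{presentation}
The map $\varphi$ is an isomorphism.
\end{thm}

\begin{proof}
By multilinearity it suffices to use basic wheels in the generators and relations.
All terms of a relation then involve the same set of basic wheels.
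So $B(A)=\bigoplus_XB_X$, indexed as in \eqref{split}, and $\varphi(B_X)\subseteq H_X$.
We prove that $B_X\to H_X$ is an isomorphism by induction on the number of wheels in $X$, the empty case being trivial.

Take $x$ and $Y$ as in Lemma \ref{key}, and define $\Phi_B$ by the same formulas with $B$ in place of $H$.
When $S=\{y\}$, we read $F(x,y)$ as $(-1)^{\wt x}[W(x),W(y)]$.
By induction and Lemma \ref{key}, the composite $\varphi\circ\Phi_B$ is an isomorphism.
It therefore suffices to show that $\Phi_B$ is surjective.

Let $I\subseteq B_X$ be the span of the elements $a'|F(S\cup x)|a''$ with $S$ tight.
A word in which $x$ occurs inside an averaged-filter lies in $I$.
Any other word has $W(x)$ as a factor, and we claim that, modulo $I$ and up to sign, this factor can be moved past the generator on its right.
\begin{itemize}
\item Suppose that generator is $W(y)$. Either $\{x,y\}$ fits and (R1) applies, or $\{y\}$ is tight and the commutator is $\pm F(x,y)$.
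\item Suppose it is $F(Z)$. Since $x$ is lightest, a subset of $Z\cup x$ omitting two wheels weighs no more than some proper subset of $Z$, so it fits.
Thus (R2) applies to $Z\cup x$, and expresses $[W(x),F(Z)]$ in terms of words in which $x$ occurs inside an averaged-filter.
\end{itemize}
So $B_X=B_Y|W(x)+I$, which is the image of $\Phi_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $F(X)$ is an averaged-filter on $r\ge3$ wheels, averaging the inequalities $\wt(X-x)\le w$ gives $\wt X\le\frac r{r-1}w\le\frac32w$.
Similarly, a relation (R2) on $r\ge4$ wheels has $\wt U\le\frac r{r-2}w\le2w$.
Wheels and the relations (R1) use at most $w$ disks.
So the generators and the relations on the sets $\{1,\dots,n\}$ span finite-dimensional spaces.
Bases of these spaces, together with the linear relations that record the symmetric group actions on the generators, form a finite presentation.
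\end{proof}

For $w\ge2$, the same count places the generators in homological degrees at most $\frac32w-2$ and the relations in homological degrees at most $2w-3$, as in \cite{Waw}.

\subsection{First- and Higher Order Stability}\label{insertion}

Let $Q_d$ be the quotient of $H$ by the two-sided ideal generated by the $W(x)$ with $\wt x<d$. In particular $Q_1=H$.
By Theorem \ref{presentation}, we get a presentation of $Q_d$ by deleting these generators, along with the terms of (R1) and (R2) that have them as factors.
All averaged-filters remain generators.
The theorem also identifies $H_{d-1}(\conf(d,w))$ with $L(\{1,\dots,d\})$ for $d\le w$, since a product of $r$ wheels on $d$ disks in total has degree $d-r$.

Fix $1\le d\le(w+1)/3$, and note that $2d\le w$.

\begin{defn}
A generator of $Q_d$ is a \emph{barrier} if it is an averaged-filter or a wheel of weight greater than $w-d$.
\end{defn}

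\begin{lem}\label{barriers}
In $Q_d$ the following hold.
\begin{enumerate}
\item[\textup{(a)}] A wheel of weight $d$ is not a barrier, and it graded-commutes with every generator that is not a barrier.
\item[\textup{(b)}] In each defining relation, either no term contains a barrier or every term contains exactly one.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from $2d\le w$ and (R1).
In a relation (R1) of $Q_d$, both wheels have weight at least $d$, so both have weight at most $w-d$.
In a term $[W(u),F(U-u)]$ of (R2), the set $U-u$ has at least three wheels and weight at least $w+1$.
Discarding its two lightest wheels leaves weight at least $(w+1)/3\ge d$.
What is left fits together with $u$, so $\wt u\le w-d$.
Thus $F(U-u)$ is the only barrier in the term.
\end{proof}

\begin{prop}\label{module}
Inserting wheels of weight $d$ between barriers makes $Q_d$ an $\cL_d(\infty)$-module, and $H_0^{\cL_d(\infty)}(Q_d)=Q_{d+1}$.
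\end{prop}

\begin{proof}
The $p$ barriers of a word cut it into gaps numbered $0,\dots,p$.
Let $j\ge0$, and let $x$ be a wheel of weight $d$ on new labels.
Write the word as $a|a'$ with the cut in gap $\min(j,p)$, and set
\[
\iota_j(x)(a|a')=(-1)^{(d-1)\deg a}\;a|W(x)|a'\in Q_d .
\]
By (a), this does not depend on the position of the cut in the gap.
Now consider $a|\rho|a'$, where $\rho$ is a defining relation.
By (b), we can use a single cut, lying in $a$ or $a'$ or at one of their ends, for all terms of $\rho$.
The result is again a multiple of $\rho$, hence zero. So $\iota_j(x)$ is well defined on $Q_d$.

These operators are linear in $x$ and natural in the labels.
They create no barriers, so by (a) and the sign rule they graded-commute with one another.
Letting the $j$th copy of $L(\{1,\dots,d\})$ act by $\iota_j$ therefore defines an $\cL_d(\infty)$-module.
The images of the operators are spanned by exactly the words that have a wheel of weight $d$ as a factor, so the indecomposables are $Q_{d+1}$.
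\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
Define the \emph{excess} of a class of degree $k$ on $n$ disks to be $dk-(d-1)n$. It is additive under products.
By Proposition \ref{module} applied to $1,\dots,d-1$, the space $\cW^d_i$ is the part of $Q_d$ of excess $i$.
On $s$ disks,
\[
\text{a wheel has excess } s-d,\qquad\text{an averaged-filter has excess } s-2d .
\]
Wheels of weight $d$ have excess $0$, so $\cW^d_i$ is a submodule of $Q_d$.

Every generator of $Q_d$ has nonnegative excess, and every barrier has excess at least $w+1-2d>0$.
So a word of excess $i$ has at most
\[
b_0=\Big\lfloor\frac{i}{w+1-2d}\Big\rfloor
\]
barriers, and $\iota_j=\iota_{b_0}$ on $\cW^d_i$ for $j\ge b_0$.
For any $b\ge b_0$, the operators $\iota_0,\dots,\iota_b$ thus make $\cW^d_i$ an $\cL_d(b+1)$-module whose indecomposables are the part of $Q_{d+1}$ of excess $i$.
We may take $b=\lfloor di/(w-d)\rfloor$, because $d(w+1-2d)-(w-d)=(d-1)(w-2d)\ge0$.

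It remains to bound the number of disks in a word of $Q_{d+1}$ of excess $i$.
A wheel in such a word has $s\ge d+1$ disks, so $s\le(d+1)(s-d)$.
An averaged-filter has $s\ge w+1$ disks.
If $w\ge2d+1$ this gives $s\le(d+1)(s-2d)$, and if $w=2d$ it gives $s\le(2d+1)(s-2d)$.
Summing over the factors, the word has at most $(d+1)i$ disks in the first case and at most $(2d+1)i$ in the second.
This bounds the generation degree.
Each $\cW^d_i(n)$ is finite dimensional, so the module is finitely generated.

This proves Theorem \ref{T3}.
For $d=1$, excess is homological degree and $\cW^1_k=H_k(\conf(\bullet,w))$, which gives Theorem \ref{T2}.
\end{proof}

\subsection{The Range of Stability}

The proofs of the three main theorems are complete. We close with the two refinements announced in the introduction.

\begin{prop}\label{sharp}
For $k\ge1$ and any $c$, no $\FI_c$-module structure on the sequence of representations $H_k(\conf(\bullet,2))$ is generated in degree less than $3k$.
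\end{prop}

\begin{proof}
For $w=2$ the generators are, up to relabeling, $W(1)$ in degree $0$, and $W(12+21)$ and $F(1,2,3)$ in degree $1$.
The group $S_3$ acts on $F(1,2,3)$ by the sign.
Every term of (R1) and (R2) has a wheel as a factor, so killing the wheels maps $H$ onto the free twisted algebra on this sign representation.
On $3k$ disks the latter is induced from the sign representation of $(S_3)^k$.
Hence $H_k(\conf(3k,2))$ contains the sign representation of $S_{3k}$.

If $n<3k$, each word of degree $k$ on $n$ disks has a wheel of weight $2$ as a factor, and so is fixed by a transposition.
Thus antisymmetrization kills $H_k(\conf(n,2))$, which therefore contains no sign representation.
By Frobenius reciprocity, neither does
\[
\operatorname{Ind}_{S_n\times S_{3k-n}}^{S_{3k}}\big(H_k(\conf(n,2))\otimes V\big)
\]
for any representation $V$ of $S_{3k-n}$.
Generation in degree less than $3k$ would make $H_k(\conf(3k,2))$ a quotient of a sum of such representations, a contradiction.
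\end{proof}

To go beyond $d=(w+1)/3$, we stop counting certain averaged-filters as barriers.
This changes the insertion maps but not the quotients $Q_d$.

\begin{thm}\label{extension}
Let $1\le d\le w/2$ and $b\ge\lfloor i/(w+1-2d)\rfloor$.
Then $Q_d$ is an $\cL_d(\infty)$-module with indecomposables $Q_{d+1}$, and its part $\cW^d_i$ of excess $i$ is a finitely generated $\cL_d(b+1)$-module.
It is generated in degree at most $(d+1)i$ if $w>2d$, and at most $(2d+1)i$ if $w=2d$.
\end{thm}

\begin{proof}
Call $F(Z)$ \emph{passable} if all wheels of $Z$ have weight less than $d$, and every subset of $Z$ omitting two wheels has weight at most $w-d$.
Now let the barriers be the wheels of weight greater than $w-d$ and the averaged-filters that are not passable.
After Lemma \ref{barriers}, Section \ref{insertion} used only that lemma, the inequality $2d\le w$, and the lower bound on the excess of a barrier.
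So it suffices to reprove the lemma, and only its assertions about averaged-filters need attention.

For (a), let $F(Z)$ be passable and $\wt x=d$.
Then (R2) applies to $Z\cup x$, and in $Q_d$ it reads $[W(x),F(Z)]=0$.

For (b), the terms of (R2) that survive in $Q_d$ are those with $\wt u\ge d$.
If $U$ has only one such wheel $u$, the relation is empty or reads $[W(u),F(U-u)]=0$ with $F(U-u)$ passable, and (b) holds.
If $U$ has at least two, then none of them is a barrier, because any two wheels of $U$ fit together.
Moreover, each $U-u$ contains one of them, so no $F(U-u)$ is passable.
Every term then has exactly one barrier.
\end{proof}

\end{document}
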